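\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.45in,top=1.05in,right=1.45in,bottom=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[K3 surfaces over $\Q$ and monodromy modulo 5]{Noether--Lefschetz general K3 surfaces over $\Q$\\ via monodromy modulo 5}
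\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auel and Scheible that, in each degree $d\leq 8$, K3 surfaces over $\Q$ of geometric Picard rank one are Zariski dense in moduli. The four degrees are treated together, with one Lefschetz pencil and Hilbert's irreducibility theorem for one finite cover. Neither machine computation nor $\ell$-adic representations are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $d\geq 2$ be even, and let $\KK_d$ denote the moduli space of complex K3 surfaces $X$ with a primitive polarization $H$ of degree $d$. One calls $(X,H)$ \emph{Noether--Lefschetz general} if $\Pic(X)=\Z H$. This condition removes countably many divisors from $\KK_d$, and these might conceivably contain every surface defined over $\Q$. In low degree they do not.

\begin{theoremintro}[{Auel and Scheible \cite[Theorem~1]{AS}}]
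\label{thm:dense}
For $d=2,4,6,8$, the polarized K3 surfaces $(X,H)$ of degree $d$ over $\Q$ with $\Pic(X_\C)=\Z H$ form a Zariski dense subset of $\KK_d$.
\end{theoremintro}

There are two established routes to results of this kind. The first, due to van Luijk~\cite{vL} in degree 4 and developed by Elsenhans and Jahnel~\cite{EJ:two,EJ:reduction} in degree 2, lifts surfaces over finite fields whose Weil polynomials have been found by computer. This is the route of \cite{AS}, where degree 6 is reached by projection from a line and degree 8 by Mukai's isogeny. De Vries~\cite{dV} follows it to obtain examples in degrees 6 and 10. It gives explicit equations, at the price of a separate construction in each degree.

The second route, which is the closest to ours, begins with Terasoma's existence theorem for complete intersections~\cite{terasoma}. It was extended by Andr\'e~\cite[Th\'eor\`eme~5.2]{andre} to arbitrary families, see also \cite{MP}, and was used for K3 surfaces by Ellenberg~\cite{ellenberg} over number fields and, as noted in \cite{dV}, by Lin and Shinder~\cite{LS} over $\Q$. It too can be made to yield Theorem~\ref{thm:dense}. Its starting point is that a divisor class in $\ell$-adic cohomology is fixed by some open subgroup of the Galois group. To exploit this, one needs two substantial inputs. One is control of every finite index subgroup of the monodromy group, which comes from an open image theorem or from Deligne's global invariant cycle theorem. The other is a version of Hilbert's irreducibility theorem for infinite extensions, which rests on the structure of $\ell$-adic Lie groups, see \cite[\S10.6]{serre:MW}.

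Our observation is that both inputs can be dropped. We use only that the Picard group as a whole is \emph{stable} under the Galois group, a property that remains useful modulo a prime. If $X$ has geometric Picard rank $\rho$, its divisor classes give a subrepresentation of dimension $\rho-1\leq 19$ in the 21-dimensional primitive cohomology modulo 5. So $\rho=1$ as soon as this finite representation is irreducible. In Section~\ref{sec:monodromy} we prove irreducibility for the monodromy of the family, and in Section~\ref{sec:density} the ordinary form of Hilbert's theorem transfers it to a dense set of rational fibers. The prime 5 is simply the smallest one dividing none of the four degrees.

The argument is an arithmetic version, modulo 5, of Lefschetz's proof of the Noether--Lefschetz theorem, and the reasoning with vanishing cycles in Section~\ref{sec:monodromy} is his, cf.\ \cite[\S7]{lamotke}, \cite[Ch.~3]{voisin}. Bounding a Picard rank by the possible dimensions of Galois submodules is an idea of Elsenhans and Jahnel~\cite{EJ:galois}, who apply it to Frobenius on $\ell$-adic cohomology. In a similar spirit, Zarhin~\cite{zarhin} determines endomorphism rings of Jacobians from the Galois action on 2-torsion. Unlike \cite{AS}, we exhibit no explicit surface.

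\section{Prerequisites}
\label{sec:prereq}

Fix $\Qbar\subset\C$, and write $G_\Q=\Gal(\Qbar/\Q)$ and $\Xbar=X_{\Qbar}$. A complex K3 surface is simply connected, and its second integral cohomology is a unimodular lattice of rank 22. For a K3 surface $X$ over $\Q$, the group $\Pic(\Xbar)=\Pic(X_\C)$ is free of rank $\rho\leq h^{1,1}=20$, see \cite[Ch.~1,~17]{huybrechts}.

Let $d\in\{2,4,6,8\}$ and $n=d/2+1$. We consider equations of the following shape, in which subscripts give the degrees of forms in $x_0,\dotsc,x_n$:
\begin{equation}
\label{eq:models}
\begin{array}{c|l|l}
d & \text{equations} & \text{model}\\\hline
2 & w^2=f_6 & \text{double cover of }\P^2\\
4 & f_4=0 & \text{surface in }\P^3\\
6 & f_2=f_3=0 & \text{surface in }\P^4\\
8 & f_2=f_2'=f_2''=0 & \text{surface in }\P^5
\end{array}
\end{equation}
Let $B\subset\A^N_\Q$ be the nonempty open set of coefficients for which \eqref{eq:models} defines a smooth surface, let $\pi:\XX\to B$ be the resulting smooth projective family, and let $H$ be the pullback of $\mathcal{O}_{\P^n}(1)$. Each fiber $(X_b,H)$ is a primitively polarized K3 surface of degree $d$. The general point of the irreducible variety $\KK_d$ has such a model \cite{saint-donat}, that is, the moduli map $B_\C\to\KK_d$ is dominant.

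We use three classical facts from Lefschetz theory over $\C$, for which see \cite[Ch.~1--3]{voisin} and \cite{lamotke}. A \emph{meridian} of a hypersurface is a based loop in its complement that follows a path, goes once positively around a small disc transverse to the hypersurface at a smooth point, and returns along the same path.

\begin{enumerate}
\item[(L1)] If $D$ is a smooth ample divisor on a smooth projective variety $V$, then $H^i(V,\F_5)\to H^i(D,\F_5)$ is bijective for $i<\dim D$ and injective for $i=\dim D$.

\item[(L2)] The hyperplanes tangent to a smooth irreducible projective variety $S\subsetneq\P^m$ form an irreducible proper subvariety $\Delta$ of the dual space. A general pencil of hyperplanes has axis transverse to $S$ and meets $\Delta$, if at all, transversally at smooth points. Each singular section of $S$ in the pencil has just one singularity, an ordinary double point.

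\item[(L3)] Let $f:W\to\P^1$ be a surjective morphism from a smooth projective threefold. Suppose that its singular fibers lie over $t_1,\dotsc,t_r\in\C\smallsetminus\{0\}$, and that each has just one singularity, an ordinary double point. Put $X=f^{-1}(0)$. Then $f^{-1}(\C)$ is obtained from $X$, up to homotopy, by attaching $r$ cells of dimension 3. The classes $\delta_i\in H_2(X,\Z)$ of the attaching spheres, called \emph{vanishing cycles}, satisfy $\delta_i^2=-2$, and a suitable meridian $\gamma_i$ of $t_i$ in $\C\smallsetminus\{t_1,\dotsc,t_r\}$ acts on $H_2(X,\Z)$ by the reflection
\[
s_i(v)=v+(v.\delta_i)\,\delta_i.
\]
\end{enumerate}

The arithmetic input is Hilbert's irreducibility theorem for a finite Galois cover, see \cite[\S9.2,~\S9.6]{serre:MW}. Recall that a point $b\in B(\Q)$ induces a homomorphism $G_\Q\to\pi_1^{\et}(B)$, well defined up to conjugacy.

\begin{theorem}[Hilbert]
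\label{thm:hilbert}
Let $B\subset\A^N_\Q$ be a nonempty open set, and let $\pi_1^{\et}(B)\to G$ be a continuous surjection onto a finite group. The points $b\in B(\Q)$ for which the composite $G_\Q\to\pi_1^{\et}(B)\to G$ is surjective are Zariski dense in $B_\C$.
\end{theorem}

\section{Monodromy modulo 5}
\label{sec:monodromy}

In this section we work over $\C$, and all homology and cohomology has coefficients in $\F_5$. For a fiber $X$ of $\pi$, we identify $H_2(X)$ with $H^2(X)$ by Poincar\'e duality, and write $h$ for the class of $H$.

\begin{proposition}
\label{prop:irreducible}
For $b\in B(\C)$, the monodromy action of $\pi_1(B(\C),b)$ on $H^2(X_b)/\F_5h$ is irreducible.
\end{proposition}

\begin{proof}
Since $h^2=d$ is nonzero in $\F_5$, we have $H^2(X_b)=\F_5h\oplus h^\perp$, and the intersection form on $h^\perp$ is nondegenerate. We must show that $h^\perp$ is irreducible. As $B(\C)$ is connected, we are free to choose $b$.

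\smallskip
\noindent\emph{Step 1: a pencil.}
Let $V$ be the smooth threefold given by general equations of shape \eqref{eq:models} in one more variable $z$. Then $\dim H^2(V)=1$. For $d\geq4$ this follows from (L1). For $d=2$, (L1) embeds $H^2(V)$ in the cohomology of the ramification divisor, so the covering involution acts trivially on $H^2(V)$; as 2 is invertible in $\F_5$, this gives $H^2(V)=H^2(\P^3)$.

Apply (L2) to $S\subset\P^{n+1}$, where $S=V$ if $d\geq4$ and $S$ is the branch surface if $d=2$. In either case, the preimage in $V$ of a hyperplane is singular exactly when the hyperplane lies in $\Delta$. When $d=2$, a node $uv=0$ of a plane section of $S$ gives the ordinary double point $w^2=uv$ upstairs. Take a general pencil, and choose coordinates in which it reads $z=tx_0$, with smooth members $X$ at $t=0$ and $X_\infty$ at $t=\infty$. Its base curve $C\subset V$ is smooth, and is connected because it is ample on $X$. The blow-up $W$ of $V$ along $C$ thus has $\dim H_2(W)=2$, and carries a fibration $f:W\to\P^1$ as in (L3). We take $b$ to be the point obtained by setting $z=0$, so that $X_b=X$.

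\smallskip
\noindent\emph{Step 2: the vanishing cycles span $h^\perp$.}
Put $Y=W\smallsetminus X_\infty$. The homology sequence of the pair $(W,Y)$ and the Thom isomorphism $H_k(W,Y)\cong H_{k-2}(X_\infty)$ give an exact sequence
\[
0=H_1(X_\infty)\longrightarrow H_2(Y)\longrightarrow H_2(W)\longrightarrow H_0(X_\infty)=\F_5.
\]
The last map is intersection with $X_\infty$. It is surjective, since the exceptional line over a point of $C$ is a section of $f$. Hence $\dim H_2(Y)=1$. By (L3) we have $H_2(Y)=H_2(X)/\langle\delta_1,\dotsc,\delta_r\rangle$, so the $\delta_i$ span a hyperplane in $H_2(X)$. The cohomology class $h$ extends to $Y$, where each $\delta_i$ is a boundary, so $h.\delta_i=0$. The hyperplane is therefore $h^\perp$. In particular $r>0$, so $\Delta$ is a hypersurface.

\smallskip
\noindent\emph{Step 3: the reflections are conjugate.}
Let $A\cong\C^{n+1}$ be the space of hyperplanes $z=\sum a_ix_i$; it contains the members $t\neq\infty$ of our pencil. Substituting for $z$ in the equations of $V$ gives a map $A\smallsetminus\Delta\to B(\C)$, along which $\XX$ pulls back to the family of smooth sections of $V$. The hypersurface $\Delta\cap A$ is irreducible, so its smooth locus is connected. Sliding a transverse disc along that locus shows that the meridians $\gamma_i$ are conjugate in $\pi_1(A\smallsetminus\Delta,0)$. Thus the $s_i$ lie in the monodromy group of $\pi$ and are conjugate within it.

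\smallskip
\noindent\emph{Step 4: irreducibility.}
Let $M\subset h^\perp$ be a monodromy-stable subspace containing some $v\neq0$. By Step~2 and nondegeneracy, $v.\delta_i\neq0$ for some $i$. Since $s_i(v)-v=(v.\delta_i)\delta_i$, we get $\delta_i\in M$. Each line $\F_5\delta_j$ is the $(-1)$-eigenspace of $s_j$, so by Step~3 it is a translate of $\F_5\delta_i$ under monodromy. Hence $M$ contains every $\delta_j$, and $M=h^\perp$.
\end{proof}

\section{Zariski density}
\label{sec:density}

Let $(X,H)$ be a primitively polarized K3 surface over $\Q$. The Kummer sequence gives a $G_\Q$-equivariant injection
\begin{equation}
\label{eq:kummer}
\Pic(\Xbar)/5\Pic(\Xbar)\hookrightarrow H^2_{\et}(\Xbar,\mu_5)\cong\F_5^{22}.
\end{equation}
The image $h$ of $H$ is nonzero because $H$ is primitive, so
\[
P(X)=H^2_{\et}(\Xbar,\mu_5)/\F_5h
\]
is a representation of $G_\Q$ of dimension 21 over $\F_5$.

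\begin{lemma}
\label{lem:criterion}
If $P(X)$ is irreducible, then $\Pic(X_\C)=\Z H$.
\end{lemma}

\begin{proof}
By \eqref{eq:kummer}, the image of $\Pic(\Xbar)$ in $P(X)$ is a subrepresentation of dimension $\rho-1\leq19$. It is not all of $P(X)$, so it is zero. Thus $\rho=1$, and the primitive class $H$ is a generator.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By smooth and proper base change \cite[Ch.~VI, \S2,~\S4]{milne}, the sheaf $R^2\pi_*\mu_5$ on $B$ is finite and locally constant, and its stalk over $b\in B(\Q)$ is the Galois module $H^2_{\et}(\Xbar_b,\mu_5)$. Its quotient by the span of the class of $H$ corresponds to a representation
\[
\pi_1^{\et}(B)\longrightarrow\GL_{21}(\F_5),
\]
whose pullback to $G_\Q$ along $b\in B(\Q)$ is $P(X_b)$. Let $G$ be the image of $\pi_1^{\et}(B)$, a finite group.

Choose an isomorphism $\mu_5(\C)\cong\F_5$. By the comparison of \'etale and singular cohomology \cite[Exp.~XVI, \S4]{SGA4}, the pullback of our representation along $\pi_1(B(\C))\to\pi_1^{\et}(B)$ is the monodromy representation of Proposition~\ref{prop:irreducible}. So a subgroup of $G$ acts irreducibly, and therefore $G$ does.

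By Theorem~\ref{thm:hilbert}, the set $T$ of $b\in B(\Q)$ for which $G_\Q$ surjects onto $G$ is Zariski dense in $B_\C$. For $b\in T$ the representation $P(X_b)$ is irreducible, so the surface $(X_b,H)$, which is defined over $\Q$, is Noether--Lefschetz general by Lemma~\ref{lem:criterion}. Since $B_\C\to\KK_d$ is dominant, the image of $T$ is Zariski dense in $\KK_d$.
\end{proof}

\begin{remark}
The complement of $T$ in $\Q^N$ is thin in the sense of \cite[\S9.1--9.2]{serre:MW}, and the integral points of a thin set have density zero \cite[\S13.1]{serre:MW}. Hence, when the equations \eqref{eq:models} with integer coefficients are ordered by height, $100\%$ of them define a Noether--Lefschetz general K3 surface.
\end{remark}

\begin{thebibliography}{99}

\bibitem{andre}
Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 5--49.

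\bibitem{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA~4), Tome 3}, Lecture Notes in Math., vol.~305, Springer, 1973.

\bibitem{AS}
A.~Auel and H.~Scheible, \emph{Noether--Lefschetz general complete intersection K3 surfaces over $\Q$}, arXiv:2603.03253, 2026.

\bibitem{dV}
V.~de Vries, \emph{K3 surfaces over $\Q$ of degree 10 that have Picard rank 1}, arXiv:2603.06457, 2026.

\bibitem{ellenberg}
J.~S.~Ellenberg, \emph{K3 surfaces over number fields with geometric Picard number one}, Arithmetic of higher-dimensional algebraic varieties, Progr. Math., vol.~226, Birkh\"auser, 2004, pp.~135--140.

\bibitem{EJ:two}
A.-S.~Elsenhans and J.~Jahnel, \emph{K3 surfaces of Picard rank one and degree two}, Algorithmic number theory, Lecture Notes in Comput. Sci., vol.~5011, Springer, 2008, pp.~212--225.

\bibitem{EJ:galois}
A.-S.~Elsenhans and J.~Jahnel, \emph{On the computation of the Picard group for K3 surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 263--270.

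\bibitem{EJ:reduction}
A.-S.~Elsenhans and J.~Jahnel, \emph{The Picard group of a K3 surface and its reduction modulo $p$}, Algebra Number Theory \textbf{5} (2011), 1027--1040.

\bibitem{huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Stud. Adv. Math., vol.~158, Cambridge University Press, 2016.

\bibitem{lamotke}
K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz}, Topology \textbf{20} (1981), 15--51.

\bibitem{LS}
H.-Y.~Lin and E.~Shinder, \emph{Motivic invariants of birational maps}, Ann. of Math. (2) \textbf{199} (2024), 445--478.

\bibitem{MP}
D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem{milne}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton Math. Ser., vol.~33, Princeton University Press, 1980.

\bibitem{saint-donat}
B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

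\bibitem{serre:MW}
J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{terasoma}
T.~Terasoma, \emph{Complete intersections with middle Picard number 1 defined over $\Q$}, Math. Z. \textbf{189} (1985), 289--296.

\bibitem{vL}
R.~van Luijk, \emph{K3 surfaces with Picard number one and infinitely many rational points}, Algebra Number Theory \textbf{1} (2007), 1--15.

\bibitem{voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Stud. Adv. Math., vol.~77, Cambridge University Press, 2003.

\bibitem{zarhin}
Yu.~G.~Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. \textbf{7} (2000), 123--132.

\end{thebibliography}

\end{document}
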